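```latex
\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{\bf The threshold for partial regularity of weak solutions\\
of the Chandrasekhar-Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We ask how much Sobolev regularity a weak solution of
$-\Delta u+m|\nabla u|^q=e^u$ must have in order to be regular somewhere. If $N\geq3$, $1<q<2$ and
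$m\in\R$, we construct for every $p<3$ a solution in $W^{1,p}$, with $e^u\in L^{p/2}$, which is
unbounded in every open set. The exponent $3$ is optimal if $N=3$, and it is optimal in every
dimension for the Chandrasekhar equation $m=0$. If $q>2$ and $m>0$, the singular set of any weak
solution has zero $(N-q)$-dimensional measure.}

\tableofcontents

\section{Introduction}

This article is concerned with the size of the singular set of weak solutions of the
{\it Chandrasekhar-Hamilton-Jacobi equation}
\begin{equation}\label{CHJ}
\D_m[u]:=-\Delta u+m|\nabla u|^q-e^u=0
\end{equation}
in a domain $\Omega\subset\R^N$, where $m\in\R$ and $q>1$. For $m=0$ it reduces to the
{\it Emden-Chandrasekhar equation}, also named after Liouville and Gelfand,
\begin{equation}\label{EC}
-\Delta u=e^u .
\end{equation}
A {\it weak solution} is a function $u\in W^{1,\max\{2,q\}}_{loc}(\Omega)$ such that
$e^u\in L^1_{loc}(\Omega)$ and \eqref{CHJ} holds in the sense of distributions. Its
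{\it singular set} $\Sigma(u)$ is the set of points of $\Omega$ which have no neighbourhood where $u$
is essentially bounded. The role of $q$ can be read on the scaling
\begin{equation}\label{scale}
\hat u(y)=u(x_0+\ell y)+2\ln\ell,\qquad \D_\mu[\hat u]=\ell^2\,\D_m[u],\qquad \mu=m\ell^{2-q}.
\end{equation}
At small scales the gradient term is a perturbation when $q<2$, and it is not when $q>2$.

Isolated singularities were analysed by Bidaut-V\'eron and V\'eron, in \cite{BV1} for $m=0$ and in
\cite{BV2} for $m>0$, and together with Garc\'{\i}a-Huidobro in \cite{BGV} for $m<0$. When $m=0$ or
$q<2$, their description assumes that $|x|^2e^u$ is bounded, and they stress the lack of a priori
estimates in this range.

For general singular sets, the regularity theory of \eqref{EC} rests on additional assumptions as
soon as $N\geq3$. (In the plane weak solutions are smooth \cite{BM}.) One such assumption is
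stability, see \cite{W,FF}. Another is {\it stationarity}, which means that
\begin{equation}\label{stat}
\operatorname{div}\Big(\nabla u\otimes\nabla u-\big(\tfrac12|\nabla u|^2-e^u\big)\mathrm{Id}\Big)=0
\end{equation}
in the sense of distributions. Da Lio \cite{DL} for $N=3$, and recently Fu, Wang, Wang and Wu
\cite{FWWW} in every dimension, proved that {\it a stationary weak solution of \eqref{EC} satisfies
$\mathcal H^{N-2}(\Sigma(u))=0$}. In the other direction, the published examples known to us, such as
those of R\'eba\"{\i} \cite{Re}, have singular sets of codimension at least three. Much larger singular
sets occur for very weak solutions of some Lane-Emden equations with subcritical exponent
\cite{Pa,CL}, and Rivi\`ere \cite{Ri} constructed everywhere discontinuous weakly harmonic maps from
$B^3$ into $S^2$.

We determine the Sobolev exponent below which a weak solution may have no regular point at all.
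Our main result is the following.

\begin{theorem}\label{T1}
Assume $N\geq3$, $1<q<2$, $m\in\R$, and let $\Omega$ be bounded. For every $2<p<3$ there exists a weak
solution $u$ of \eqref{CHJ} in $\Omega$ such that
\[
u\in W^{1,p}(\Omega),\qquad e^u\in L^{p/2}(\Omega),\qquad \Sigma(u)=\Omega .
\]
\end{theorem}

These solutions belong to $W^{2,p/2}_{loc}$, so they also satisfy the equation almost everywhere.
The next statement is much easier. It shows that the range $p<3$ cannot be enlarged.

\begin{theorem}\label{T2}
Assume $N\geq3$, $1<q<2$, and let $u\in W^{1,3}_{loc}(\Omega)$ be a weak solution of \eqref{CHJ}.

\noindent (i) If $N=3$, then $u\in C^2(\Omega)$.

\noindent (ii) If $m=0$, then $u$ is stationary. Hence $\mathcal H^{N-2}(\Sigma(u))=0$ by \cite{FWWW}.
\end{theorem}

Thus {\it all the $W^{1,p}$ solutions of the Chandrasekhar equation are regular almost everywhere if
and only if $p\geq3$, whatever the dimension $N\geq3$.} The situation resembles Onsager's threshold
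for the Euler equations \cite{CET,Is}: a conservation law, here \eqref{stat}, holds from a critical
regularity on, and wild solutions exist in every weaker class of the scale.

In dimension three we can also prescribe the boundary values and the singular set. A classical
solution is called {\it nondegenerate} if the linearised equation has no nonzero solution vanishing on
$\partial\Omega$.

\begin{theorem}\label{T3}
Assume $1<q<2$ and $m\in\R$. Let $\Omega\subset\R^3$ be a smooth bounded domain and
$u_0\in C^2(\overline\Omega)$ a nondegenerate solution of \eqref{CHJ}. For every nonempty open set
$\omega\subset\Omega$, every $2<p<3$ and every $\delta>0$, there exists a weak solution $u$ such that
$u-u_0\in W^{1,p}_0(\Omega)$ and
\[
\|u-u_0\|_{W^{1,p}(\Omega)}+\|e^u-e^{u_0}\|_{L^{p/2}(\Omega)}\leq\delta,\qquad
\Sigma(u)=\overline\omega\cap\Omega .
\]
\end{theorem}

This applies to the minimal solution of the Gelfand problem $-\Delta u=\lambda e^u$,
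$u|_{\partial\Omega}=0$, for every $\lambda$ between $0$ and the extremal value, since that solution is
nondegenerate \cite{CR}. In particular no $\eps$-regularity theorem holds in $W^{1,p}$ for $p<3$.

The regularising effect of a superquadratic absorption is a theme of \cite{BV2}. It persists for weak
solutions, and it excludes the preceding phenomenon.

\begin{theorem}\label{T4}
Assume $N\geq2$, $q>2$ and $m>0$. Any weak solution $u$ of \eqref{CHJ} is continuous with values in
$(-\infty,\infty]$. Moreover $\mathcal H^{N-q}(\Sigma(u))=0$ if $q<N$, and $\Sigma(u)=\emptyset$ if $q\geq N$.
\end{theorem}

The proof of Theorem \ref{T3} starts from a supersolution and removes its {\it defect} $\D_m[u]$ in
infinitely many steps, in the spirit of convex integration \cite{DS}. The idea of inserting dipoles
at smaller and smaller scales is due to Rivi\`ere \cite{Ri}. Here a dipole is a segment surrounded by
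a thin planar Liouville bubble.

Two obstacles appear when $p$ is close to $3$. First, the error left by one step must be carried, in
effect, by a set of dimension close to zero. It is therefore not enough to remove a fixed fraction of
the defect. Second, a dipole of length $\eps$ in a background of size one has thickness $\eps^2$. It
contributes about $\eps^{5-2p}$ to $\int|\nabla u|^p$, which is not small if $p\geq5/2$. The three
ingredients which overcome these obstacles are the following.

\noindent{\it A quadrature formula.} It moves all but a fraction $\theta$ of the defect of a cube onto
only $O(|\ln\theta|^4)$ small balls.

\noindent{\it A dipole which is exact to arbitrarily high order near its axis.} It converts almost all
the defect of such a ball into mass of $e^u$.

\noindent{\it A raising profile.} It is used instead of the dipole whenever the latter would be too thin.
It absorbs almost nothing, but it moves the defect to a place where $u$ is much larger.

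\noindent A single functional, defined in \eqref{cost}, is divided by two at each step, whichever
profile is used.

\section{Partial regularity}

By mollification, any bounded $H^1$ function with compact support is an admissible test function for a
weak solution.

\subsection{Proof of Theorem \ref{T2}}

(i) By Trudinger's inequality $e^u\in L^s_{loc}$ for all $s<\infty$. If $\nabla u\in L^t_{loc}$ with
$t\geq3$, then $\Delta u\in L^{t/q}_{loc}$. Elliptic regularity and Sobolev's imbedding then lower $1/t$ by
$\frac13-\frac{q-1}t\geq\frac{2-q}3$. After finitely many steps $\nabla u$ is H\"older continuous, and
Schauder's theory applies.

(ii) Let $\zeta$ be a cut-off function, $u_k=\min\{u,k\}$ and $J=\int e^{3u_k/2}\zeta^3$. Testing with
$e^{u_k/2}\zeta^3$ and using H\"older's inequality, we get
\[
J\leq C\int e^{u_k/2}\zeta\,(1+|\nabla u|^2)\leq C'J^{1/3},
\]
with $C'$ independent of $k$. Hence $e^u\in L^{3/2}_{loc}$ and $u\in W^{2,3/2}_{loc}$. Since
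$\nabla u\in L^3_{loc}$, both $\nabla u\otimes\nabla u$ and $e^u$ belong to $W^{1,1}_{loc}$. The left-hand side
of \eqref{stat} is therefore equal to $(\Delta u+e^u)\nabla u=0$.\qed

\subsection{Proof of Theorem \ref{T4}}

We adapt the Morrey estimate of Dall'Aglio and Porretta \cite{DP}. Put $q'=\frac q{q-1}$,
$\psi(t)=\min\{1,e^{-t}\}$ and $v=\int_u^\infty\psi^{1/q}dt$. Then $\psi(u)\leq v^q$, and $v=qe^{-u/q}$ where
$u\geq0$. We test with $\psi(u)\zeta^{q'}$. Since $e^t\psi\leq1$, $|\psi'|\leq\psi\leq1$ and $q>2$, Young's
inequality yields
\begin{equation}\label{morrey}
t^{-N}\int_{B_t}|\nabla v|^q\leq C\Big(1+t^{-q'}\sup_{B_{2t}}\psi(u)\Big)
\end{equation}
for any ball with $B_{2t}\Subset\Omega$. By Morrey's theorem $v$ is locally H\"older continuous with exponent
$\alpha=\frac{q-2}{q-1}$. So $u$ is continuous with values in $(-\infty,\infty]$, and $\Sigma(u)=\{v=0\}$ is a
null set.

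Let $x_0$ belong to a compact subset $K$ of $\Sigma(u)$, and set $S(t)=\sup_{B_t(x_0)}v$. Using
$\psi(u)\leq v^q$ in \eqref{morrey} and Morrey's theorem again, we find $S(t)\leq Ct+Ct^\alpha S(4t)$. For
small $t$ we have $Ct^\alpha\leq\frac18$, and iteration gives $S(t)\leq Ct$, uniformly in $x_0\in K$. Thus
$e^u\geq ct^{-q}$ on the $t$-neighbourhood $K_t$ of $K$. As $e^u\in L^1_{loc}$ and $|K|=0$, we obtain
$|K_t|=o(t^q)$, and the theorem follows.\qed

\section{Concentrated supersolutions}

From now on $N=3$ and $1<q<2$. The potential of a measure is its convolution with $(4\pi|x|)^{-1}$. We
write $A\asymp B$ when $cB\leq A\leq CB$. Suprema of defects are essential suprema.

\subsection{The dipole}

Write $x=(x',z)\in\R^2\times\R$ and $\rho=|x'|$. Let $I$ be the segment joining $-e_3$ to $e_3$. For small
$\eps>0$ set
\[
d_\pm=|x\mp e_3|,\qquad d=\min\{d_+,d_-\},\qquad \xi=\frac{d_++d_-}2,\qquad
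\sigma=\eps+\frac{\dist(x,I)}d .
\]
Note that $\eps\leq\sigma\leq2$. The functions
\[
h_0=\frac4{|x|},\qquad h_1=2\ln\frac{\xi+1}{\xi-1}
\]
are the potentials of $16\pi\delta_0$ and of the uniform measure of mass $16\pi$ on $I$. By symmetry,
\begin{equation}\label{quadrupole}
|h_1-h_0|+|x|\,|\nabla(h_1-h_0)|\leq C|x|^{-3}\quad\text{for }|x|\geq\tfrac32 .
\end{equation}

\begin{lemma}\label{dipole}
Let $K\geq2$ be an integer. For $\eps$ small enough there exists a Lipschitz function $U$ in $B_3$, of class
$C^1$ outside $\pm e_3$, such that
\begin{gather}
c\eps^{K+2}\leq\D_0[U]\leq\frac C{(\sigma d)^2}\Big(\eps\sigma^K+\frac{\eps^K}{d+\eps^K}\Big),\label{d1}\\
|\nabla U|+e^{U/2}\leq C\min\{(\sigma d)^{-1},\eps^{-K-2}\},\qquad |\Delta U|\leq C\eps^{-2K-3}d^{-1}.\label{d2}
\end{gather}
Furthermore $U\geq\ln\eps^2+1$ in $B_2$, and $Y=U-\ln\eps^2-h_1$ satisfies
$|Y|+|\nabla Y|+|\Delta Y|\leq C\eps$ for $\frac32\leq|x|<3$. The constants depend only on $K$.
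\end{lemma}

\begin{proof}
We use the spindles $\Sp(t)=\{|z|<1,\ \rho<t(1-z^2)\}\subset B_1$, where $0<t\leq1$. Inside $\Sp(t)$ we have
$d\asymp1-z^2$, and outside it $\sigma\asymp1$. Let $\chi_t$ be a smooth function of $\rho/(1-z^2)$ with values in
$[0,1]$, equal to $1$ in $\Sp(t/2)$ and to $0$ outside $\Sp(t)$. Put $\tau=\eps^{K+1}$.

\step{Step 1: A first approximation.} Set
\[
\Phi=e^{-h_1/2}=\frac{\xi-1}{\xi+1},\qquad \Xi=\tfrac18(\xi+1)^2d_+d_- .
\]
From $\Delta\xi=2\xi/(d_+d_-)$ and $|\nabla\xi|^2=(\xi^2-1)/(d_+d_-)$ we get
\begin{equation}\label{ident}
\Phi\Delta\Phi=|\nabla\Phi|^2,\qquad 2\,\Xi\,\Delta\Phi=1 .
\end{equation}
In $B_3$ there holds $\Phi\asymp\dist(x,I)^2/d$ and $\Xi\asymp d$, hence $|\nabla\Phi|\asymp\dist(x,I)/d$. Moreover
$|\nabla\Xi|+d|\Delta\Xi|\leq C$.

Let $P$ be the potential of $\eps^{5/4}d^{-2}\one_A$, where $A=\{x\in B_4\setminus\Sp(\frac12):d\geq\tau\}$. It is
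axially symmetric and harmonic in $\Sp(\frac12)$, and
\[
0\leq P\leq C\eps^{5/4}\ln\tfrac1\tau\leq\eps,\qquad |\nabla P|\leq C\eps^{5/4}/d .
\]
Define
\[
H=\eps^2e^P\Xi,\qquad \Psi=\Phi+H\asymp\sigma^2d,\qquad U_1=\ln\eps^2+P-2\ln\Psi,\qquad
V=e^{U_1}\asymp\frac{\eps^2}{\sigma^4d^2}.
\]
Using \eqref{ident} we find
\[
\D_0[U_1]=-\Delta P+E,\qquad
E=2\Psi^{-2}\big(\Psi\Delta H-2\nabla\Phi\cdot\nabla H-\nabla H\cdot\nabla H\big).
\]
Since $|\nabla H|+d|\Delta H|\leq C\eps^2$, we have $|E|\leq C\eps^2d^{-2}$ outside any fixed spindle.

Near the axis we need more. Fix $z_0\in(-1,1)$ and $d_0=1-|z_0|$. As functions of $(\rho^2,z)$, the distances
$d_\pm$ and the harmonic function $P$ extend holomorphically to a polydisc $|\rho^2|<(cd_0)^2$,
$|z-z_0|<cd_0$, and $P$ remains bounded there. We have
\[
\xi-1=\frac{\rho^2}2\Big(\frac1{d_++1-z}+\frac1{d_-+1+z}\Big).
\]
After decreasing $c$, the functions $d_0\Phi/\rho^2$ and $H/(\eps^2d_0)$ are therefore holomorphic and bounded, and
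their real parts are bounded from below by a positive constant. For real $\rho$ it follows that
$|\Psi|\asymp\rho^2/d_0+\eps^2d_0$. Cauchy's inequalities in a smaller polydisc give $\Delta H=O(\eps^2/d_0)$,
$\nabla H\cdot\nabla H=O(\eps^4)$ and $\nabla\Phi\cdot\nabla H=O(\eps^2\rho^2/d_0^2)$.

We rescale by \eqref{scale} so that $d_0=1$, and until the end of Step 2 we write $\sigma=\eps+\rho$. Then
\begin{equation}\label{cplx}
|V|\leq C\eps^2\sigma^{-4},\qquad |E|\leq C\eps^2\sigma^{-2}\qquad
\text{for }0\leq\rho\leq c,\ z\in\mathbb C,\ |z-z_0|<c .
\end{equation}

\step{Step 2: Correction to order $K$ near the axis.} For fixed $z$, let $Tg$ be the radial solution of
$\Delta_{x'}\psi+V\psi=g$ which vanishes on the axis:
\[
\psi(\rho)=\int_0^\rho s\ln(\rho/s)\,(g-V\psi)(s)\,ds .
\]
The operator $T$ preserves holomorphy in $z$. Put $L=\ln\frac1\eps$. We claim that for $0\leq j\leq K$,
\begin{equation}\label{Tbound}
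|g|\leq\sigma^{j-2}\quad\Longrightarrow\quad |Tg|+\sigma|\partial_\rho Tg|\leq CL^3\sigma^j .
\end{equation}
Indeed $\ln(\rho/s)\leq l_1(\rho)l_2(s)$, where $l_1(\rho)=1+\ln^+(\rho/\eps)$ and $l_2(s)=1+\ln^+(\eps/s)$.
By \eqref{cplx}, $\int_0^cs\,l_1l_2|V|\,ds\leq C$. Gronwall's lemma, applied to $|\psi|/l_1$, gives
\[
|\psi(\rho)|\leq Cl_1(\rho)\int_0^\rho s\,l_2|g|\,ds\leq CL^2\sigma^j .
\]
The bound on the derivative follows from $\rho\,\partial_\rho\psi=\int_0^\rho s(g-V\psi)\,ds$ and $|V|\leq C\sigma^{-2}$.

Now set $\phi_0=0$, $E_j=\D_0[U_1+\phi_j]$, $\psi_j=TE_j$ and $\phi_{j+1}=\phi_j+\psi_j$. Then $E_0=E$ and
\[
E_{j+1}=-\partial_z^2\psi_j-V\big(e^{\phi_j+\psi_j}-e^{\phi_j}-\psi_j\big).
\]
We show by induction on $j\leq K$ that
\[
|E_j|\leq C\eps^2L^{3j}\sigma^{j-2}\quad\text{for }|z-z_0|<2^{-j}c .
\]
If this holds up to the index $j$, then $|\psi_j|\leq C\eps^2L^{3j+3}\sigma^j$ by \eqref{Tbound}, and
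$|\phi_j|+|\psi_j|\leq\eps$. By Cauchy's inequality $\partial_z^2\psi_j$ satisfies the same bound as $\psi_j$ in the
smaller disc. The last term of $E_{j+1}$ is at most $C\eps^3\sigma^{-4}|\psi_j|\leq C\sigma^{-1}|\psi_j|$. This proves
the estimate for $j+1$.

The definition of $\phi=\phi_K$ does not involve $z_0$. Returning to the original variables, we have obtained a
function on a fixed spindle $\Sp(t_0)$, $t_0<\frac12$, such that for small $\eps$
\[
|\phi|+\sigma d|\nabla\phi|\leq\eps^{7/4},\qquad |\D_0[U_1+\phi]|\leq\eps^{7/4}\sigma^K(\sigma d)^{-2}.
\]
Where $\nabla\chi_{t_0}\neq0$ we have $\sigma\asymp1$, and these bounds imply $|\Delta\phi|\leq C\eps^{7/4}d^{-2}$. Therefore
\begin{equation}\label{almost}
\big|\D_0[U_1+\chi_{t_0}\phi]+\Delta P\big|\leq C\eps^{7/4}\sigma^K(\sigma d)^{-2}\quad\text{in }B_3 .
\end{equation}

\step{Step 3: The sign of the defect.} Set
\[
S=\eps^{3/2}\Big(\eps^2+\frac{\rho^2}{(1-z^2)^2}\Big)^{K/2},\qquad
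U_2=U_1+\chi_{t_0}\phi-\chi_1S,\qquad f_2=\D_0[U_2].
\]
Since $(1-z^2)^{-2}$ is convex and $K\geq2$, we have $\Delta S\asymp\eps^{3/2}\sigma^K(\sigma d)^{-2}$ in $\Sp(1)$.
Subtracting $\chi_1S$ also decreases the exponential term. Hence $\Delta S$ dominates the error \eqref{almost} in
$\Sp(\frac12)$. Outside $\Sp(\frac12)$ all the errors are $O(\eps^{3/2}d^{-2})$, and $-\Delta P$ dominates them if
$d\geq\tau$. Thus
\begin{equation}\label{f2}
|f_2|\leq C\eps^{5/4}\sigma^K(\sigma d)^{-2}\quad\text{in }B_3,\qquad f_2\geq0\quad\text{where }d\geq\tau .
\end{equation}

\step{Step 4: The end points.} Let $v=e^{-U_2/2}\asymp\sigma^2d/\eps$. We have
$\nabla U_2=-2\nabla\Phi/\Psi+O(\eps/(\sigma d))$ and $e^{U_2}\asymp V$, so that
$|\nabla U_2|^2+e^{U_2}\asymp(\sigma d)^{-2}$. By \eqref{f2},
\[
\Delta v=\tfrac v2\big(\tfrac12|\nabla U_2|^2+e^{U_2}+f_2\big)\asymp\frac v{(\sigma d)^2}\asymp\frac1{\eps d}.
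\]
Finally we define $U=-2\ln(v+\tau)$. A direct computation gives
\[
\D_0[U]=\frac{v^2f_2+2\tau\Delta v}{(v+\tau)^2}.
\]
We have $v^2|f_2|\leq C\eps^{-3/4}$, while $\tau\Delta v\geq c/\eps$ where $d\leq\tau$. By \eqref{f2} the numerator is
therefore at least $\tau\Delta v$ everywhere. As $v\leq C/\eps$, the lower bound in \eqref{d1} follows. For the upper
bound we use $v\geq c\eps d$ in
\[
\D_0[U]\leq|f_2|+\frac{C\tau}{v+\tau}\,(\sigma d)^{-2}.
\]
Estimate \eqref{d2} follows from the formula for $\D_0[U]$, from $\nabla U=\frac v{v+\tau}\nabla U_2$ and from
$e^{U/2}=(v+\tau)^{-1}$. In $B_2$ we have $\eps(v+\tau)\leq\Phi+C\eps\leq\frac12$, whence $U\geq\ln\eps^2+1$. For
$|x|\geq\frac32$ we have $Y=P-2\ln(1+H/\Phi)-2\ln(1+\tau/v)$ and $\Delta Y=\Delta U$, which gives the last claim.
\end{proof}

\subsection{The two profiles}

The important point in the next statement is that $C_*$ does not depend on $\eps$. This is false for the dipole
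alone, and it is the reason for introducing a second profile.

\begin{proposition}\label{profiles}
Let $0<\gamma<\frac12$. There are constants $c_0,C>0$, depending only on $\gamma$, such that for every small $b>0$
one can find $\mu_0,C_*>0$ with the following property. If $0<\eps\leq b$ and $|\mu|\leq\mu_0$, there exist
$h\in\{h_0,h_1\}$, a set $Z\subset\{\pm e_3\}$, a function $U\in C^1(B_3\setminus Z)$ with $f_*:=\D_\mu[U]>0$, and a
$C$-Lipschitz function $\varrho\geq0$ on $\R^3$ which vanishes exactly on $Z$ and satisfies $\varrho\asymp|x|$ for
$|x|\geq\frac32$, such that:

\noindent (i) $U\geq\ln\eps^2+1$ in $B_2$, $\ |\nabla U|+e^U\leq C_*$ in $B_3$, and $\|\Delta U\|_{L^1(B_3)}\leq C_*$.

\noindent (ii) $Y=U-\ln\eps^2-h$ satisfies $|Y|+|\nabla Y|+|\Delta Y|+f_*\leq Cb$ for $\frac32\leq|x|<3$.

\noindent (iii) If $F_*(x)$ denotes the supremum of $f_*$ on $B(x,c_0\varrho(x))$, then in $B_2$
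\[
\varrho|\nabla U|+\varrho^2e^U\leq C,\qquad \varrho^2F_*\leq Cb,\qquad\text{and}\qquad
\int_{B_2}\big(\eps e^{-U/2}F_*\big)^\gamma\varrho^{3\gamma-3}dx\leq Cb^\gamma .
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be large, depending on $b$, and put $\eps_1=e^{-6\Lambda}\leq b$.

\step{Case 1: $\eps\leq\eps_1$. The raising profile.} Let $h_\Lambda=6\Lambda-2\Lambda^3|x|^2$ in $B_{1/\Lambda}$ and
$h_\Lambda=h_0$ elsewhere. We take $h=h_0$, $Z=\emptyset$ and
\[
U=\ln\eps^2+h_\Lambda-\eps_1|x|^2,\qquad \varrho=b\Lambda^{-2}+(|x|-1)^+ .
\]
Then $e^U\leq\e1$, where $\e1$ stands for $\eps_1$.
For $\mu_0$ small we obtain
\[
4\eps_1\leq f_*-12\Lambda^3\one_{B_{1/\Lambda}}\leq7\eps_1,\qquad
F_*\leq12\Lambda^3\one_{B_{2/\Lambda}}+7\eps_1 .
\]
Since $|\nabla h_\Lambda|\leq4\min\{\Lambda^2,|x|^{-2}\}$, properties (i), (ii) and the pointwise bounds in (iii) follow.
In $B_{2/\Lambda}$ we have $\eps e^{-U/2}\leq Ce^{-\Lambda}$. So the integral in (iii) is at most
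\[
C(\Lambda^2/b)^3\big((\Lambda^3e^{-\Lambda})^\gamma+\eps_1^\gamma\big).
\]
We fix $\Lambda$ so that this is smaller than $b^\gamma$.

\step{Case 2: $\eps_1<\eps\leq b$. The dipole.} We apply Lemma \ref{dipole} with an integer $K\geq8/\gamma$, and take
$h=h_1$, $Z=\{\pm e_3\}$ and $\varrho=\sigma d\min\{d,1\}^{\gamma/6}$. Because $\eps>\eps_1$, \eqref{d1} and \eqref{d2}
allow us to choose $\mu_0$ so that $|\mu||\nabla U|^q\leq\frac12\D_0[U]$. Then (i), (ii) and the first bound in (iii)
follow from the lemma.

For $c_0$ small, $\sigma$ and $d$ vary by bounded factors on $B(x,c_0\varrho(x))$. Hence $F_*$ satisfies the upper bound
in \eqref{d1}, and
\[
\varrho^2F_*\leq Cd^{\gamma/3}\Big(\eps+\frac{\eps^K}{d+\eps^K}\Big)\leq C(\eps+\eps^{K\gamma/3})\leq Cb .
\]
We split $B_2$ into the regions where $d$ and $\sigma$ have given dyadic sizes. Such a region has volume at most
$Cd^3\sigma^2$, and $\eps e^{-U/2}\leq1$ on it. Its contribution to the integral is at most
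\[
C\sigma^{-1}d^{\gamma/2}\Big(\eps^\gamma\sigma^{K\gamma}+(\eps^K/d)^{\gamma/4}\Big).
\]
Summing over dyadic $d\leq C$ and $\eps\leq\sigma\leq2$, we obtain $C(\eps^\gamma+\eps^{K\gamma/4-1})\leq Cb^\gamma$.
\end{proof}

\section{Reduction of the defect}

We fix $2<p<3$ and set $\gamma=\frac{3-p}2$. In this section $c$ and $C$ depend only on $p$ and $q$.

Let $\omega$ be a bounded open set, and let $u\in C^1(\omega)$ have a defect $f=\D_m[u]\in L^\infty_{loc}(\omega)$ which is
positive almost everywhere. Let $r$ be a $1$-Lipschitz function on $\R^3$, positive in $\omega$ and zero outside. We put
\begin{equation}\label{cost}
F(x)=\sup_{B(x,r(x)/2)}f,\qquad a=r^2F,\qquad \E=\int_\omega\big(Fe^{-u/2}\big)^\gamma r^{3\gamma-3}dx .
\end{equation}
Given $a_0,r_0>0$, the triple $(\omega,u,r)$ is called {\it admissible} if its {\it cost} $\E$ is finite and
\[
r\leq r_0,\qquad r|\nabla u|\leq1,\qquad r^2e^u\leq1,\qquad a\leq a_0\qquad\text{in }\omega .
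\]
Roughly speaking, $\E$ is the sum of $(Me^{-u/2})^\gamma$ over cubes of size $r$, where $M$ is the mass of the defect in the
cube.

\begin{proposition}\label{reduction}
There exist positive constants $a_0,r_0,\kappa,C_*$, depending on $m,p,q$, with $\kappa a_0\leq1$, such that to each
admissible triple $(\omega,u,r)$ corresponds an admissible triple $(\omega',u',r')$ with the following properties.

\noindent (i) $\omega'\subset\omega$, the set $\omega\setminus\omega'$ is discrete, $r'\leq r/2$ and $\E'\leq\E/2$.

\noindent (ii) The function $u'-u$ belongs to $W^{1,p}_0(\omega)$. When it is extended by zero, its Laplacian in $\R^3$ is an
integrable function which vanishes outside $\omega$. Moreover
\[
\int_\omega\big(|\nabla(u'-u)|^p+|e^{u'}-e^u|^{p/2}+f\big)dx\leq C_*\E .
\]

\noindent (iii) $u'-\kappa a'\geq u-\kappa a$ in $\omega'$. For each $x\in\omega$, the ball $B(x,r(x))$ contains a ball in which
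$u'-\kappa a'\geq u-\kappa a+c$.
\end{proposition}

\subsection{A quadrature formula}

The next lemma combines Tchakaloff's argument for positive quadratures with a low rank approximation of solutions, in the manner
of Bebendorf and Hackbusch \cite{BH}. Let $Q_0=[-\frac12,\frac12]^3$.

\begin{lemma}\label{quad}
Let $|V|\leq1$ in $B_2$, let $f\geq0$ be supported in $Q_0$ with $\int f=M$, and let $k\geq1$ be an integer. There exists
$\nu=\sum_jM_j|B_j|^{-1}\one_{B_j}$, with at most $Ck^4$ terms, $M_j>0$ and $\sum M_j=M$, such that
\[
\Big|\int(\nu-f)\,\phi\,dx\Big|\leq C2^{-k}M\|\phi\|_{L^2(B_2)}
\]
for every $\phi\in L^2(B_2)$ satisfying $\Delta\phi+V\phi=0$. The $B_j$ are balls of radius $2^{-k-2}$, concentric with distinct
cubes of the subdivision of $Q_0$ into cubes of side $2^{-k}$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the Hilbert space of these solutions. For $0\leq i\leq k$ let $D_i$ be the ball of centre $0$ and radius
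$\frac32-\frac i{2k}$. Interior estimates give $\sup_{D_{i+1}}|\nabla\phi|\leq Ck\sup_{D_i}|\phi|$. So there is a set
$X_i\subset D_{i+1}$ of at most $Ck^3$ points such that $\sup_{D_{i+1}}|\phi|\leq\frac12\sup_{D_i}|\phi|$ whenever
$\phi\in\mathcal S$ vanishes on $X_i$. The solutions vanishing on all the $X_i$ form a closed subspace $\mathcal S_0$ of
codimension at most $Ck^4$, on which $\sup_{B_1}|\phi|\leq C2^{-k}\|\phi\|_{L^2(B_2)}$.

By Carath\'eodory's theorem there is a positive measure of mass $M$, with at most $Ck^4$ atoms in $Q_0$, which coincides with
$f\,dx$ on $\mathcal S_0^\perp$. By orthogonal decomposition it satisfies the required estimate. We then spread each atom over the
ball attached to a subcube which contains it. Since $\sup_{B_1}|\nabla\phi|\leq C\|\phi\|_{L^2(B_2)}$, the estimate is preserved.
\end{proof}

\subsection{Proof of Proposition \ref{reduction}}

We choose successively $\theta=2^{-k/2}$ small, $a_0$ small in terms of $\theta$, and $r_0$ small in terms of both. We shall use
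Proposition \ref{profiles} with $b=Ca_0$, and we require $|m|r_0^{2-q}\leq\min\{a_0,\mu_0\}$. Put $n=k^4$. The constants $c,C$ are
independent of these choices, but $C_*$ is not.

\step{Step 1: Decomposition into cubes.} Let $c_1$ be a small absolute constant. We partition $\omega$ into the maximal dyadic cubes
$Q$ whose side $s_Q$ satisfies $s_Q\leq c_1\inf_Qr$. Let $x_Q$ be the centre of $Q$ and $B_Q=B(x_Q,s_Q)$. The balls $9B_Q$ have
bounded overlap. On each of them $r\asymp s_Q$, and the oscillation of $u$ is at most $1$. Set
\[
A_Q=\sup_Qf,\qquad e_Q=\big(A_Qs_Q^3e^{-u(x_Q)/2}\big)^\gamma .
\]
We have $A_Q\leq F$ in $9B_Q$. Also $A_Qs_Q^3\leq\min\{1,e^{-u(x_Q)/2}\}$ by admissibility. Hence
\begin{equation}\label{sums}
\sum_QA_Qs_Q^3\leq\sum_Q(A_Qs_Q^3)^{3-p}\leq\sum_Qe_Q\leq C\E .
\end{equation}

\step{Step 2: Concentration of the defect.} Fix $Q$ and rescale by \eqref{scale} so that $Q=Q_0$. Then $V=e^u\leq Cc_1^2$ in $B_9$.
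Let $G$ be the Green operator of $-\Delta-V\one_{B_4}$ in $\R^3$. For $c_1$ small it is given by a Neumann series. Its kernel is
positive and symmetric, and
\[
G(x,y)+|\nabla_xG(x,y)|\leq C|x-y|^{-2}\quad\text{in }B_4\times B_4 .
\]
Let $f_Q=f\one_Q$ and $M=\int f_Q>0$, and let $\nu_Q$ be given by Lemma \ref{quad}. Applying the lemma to $G(x,\cdot)$ and
$\nabla_xG(x,\cdot)$, we get
\begin{equation}\label{far}
|G(\nu_Q-f_Q)|+|\nabla G(\nu_Q-f_Q)|\leq C\theta^2M\quad\text{for }3\leq|x|\leq4 .
\end{equation}

In order to dominate the errors we spread out a small part of the defect. The function
\[
\psi(x)=(4\pi|x|)^{-1}\big(1-\sqrt{|x|/6}\,\big)_+^4
\]
satisfies $\Delta\psi=-\delta_0+\eta$, where $\eta\asymp|x|^{-5/2}(1-\sqrt{|x|/6}\,)_+^2$ and $\psi+|\nabla\psi|\leq C\eta$. The
function $g_Q=\theta\,\eta*f_Q$ is supported in $\overline B_7$, and
\[
g_Q\leq C\theta A_Q,\qquad g_Q(x)\geq c\theta\int\frac{f_Q(y)}{|x-y|^2}\,dy\geq c\theta M\quad\text{for }x\in B_4 .
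\]
With a cut-off $\zeta\in C_c^\infty(B_4)$ equal to $1$ in $B_3$, define
\[
w_Q=(1-\theta)\,\zeta\,G(\nu_Q-f_Q)-\theta\,\psi*f_Q .
\]
By \eqref{far},
\[
f_Q-\Delta w_Q-Vw_Q=(1-\theta)\nu_Q+g_Q+\theta V\,\psi*f_Q+O(\theta^2M)\one_{B_4}.
\]
The sum of the last three terms lies between $\frac34g_Q$ and $Cg_Q$. Since the balls of $\nu_Q$ have radius $\theta^2/4$, we also have
\begin{equation}\label{wQ}
w_Q\geq-CA_Q,\qquad |w_Q|+|\nabla w_Q|\leq C\theta^{-5}g_Q\leq C\theta^{-4}A_Q .
\end{equation}

We return to the original variables, keeping the same names, and set $w=\sum w_Q$ and $u_1=u+w$. Then $\D_m[u_1]$ differs from
$f-\Delta w-e^uw$ by
\[
m\big(|\nabla u+\nabla w|^q-|\nabla u|^q\big)-e^u(e^w-1-w).
\]
By \eqref{wQ} this is bounded in absolute value by $C\theta^{-9}a_0\sum g_Q\leq\frac14\sum g_Q$. We absorb the factor $1-\theta$ in the
masses and conclude that
\begin{equation}\label{u1}
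\D_m[u_1]=f_1+\sum_jM_j|B_j|^{-1}\one_{B_j},\qquad 0<f_1\leq C\theta\sum_QA_Q\one_{7B_Q}.
\end{equation}
Each cube $Q$ contains at least one and at most $Cn$ of the balls $B_j=B(x_j,R_j)$. For these $R_j=\theta^2s_Q/4$ and
$0<M_j\leq A_Qs_Q^3$. The balls $2B_j$ are pairwise disjoint. Finally
\begin{equation}\label{u1b}
u-Ca\leq u_1\leq u+1,\qquad r|\nabla u_1|\leq2 .
\end{equation}

\step{Step 3: Insertion of a profile.} Fix $j$ and set
\[
\ell=\ell_j=\frac{M_j}{16\pi+\theta^3},\qquad y=y_j=\frac{x-x_j}\ell,\qquad R=\frac{R_j}\ell,\qquad
\beta=\frac\ell{r(x_j)},\qquad \mu=m\ell^{2-q}.
\]
Then
\begin{equation}\label{param}
\beta\leq Ca\ \text{ in }2B_j,\qquad \beta R\asymp\theta^2,\qquad |\mu|R^{2-q}\leq a_0 .
\end{equation}
In particular $R\geq c\theta^2/a_0$ is large, and we may assume $R^{-2}\leq a_0$. Let $\hat u(y)=u_1(x)+2\ln\ell$ and $\hat f=\ell^2f_1$.
In $B_R$ there holds
\[
|\nabla\hat u|\leq C\beta,\qquad e^{\hat u}\leq C\beta^2,\qquad \hat f\leq Ca_0,\qquad
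\D_\mu[\hat u]=\hat f+\frac{16\pi+\theta^3}{|B_R|}.
\]
With a large constant $C_1=C_1(p,q)$, define
\[
g=C_1\big(\beta^2|y|^{-1}+|\mu||y|^{-1-q}+a_0\one_{B_3}\big)\one_{B_R\setminus B_2}.
\]
By \eqref{param}, $\|g\|_{L^1}\leq CC_1(\theta^4+a_0)\leq\theta^3/2$. Let $P_1$ be the potential of $g$, and $P_2$ the potential of
$(16\pi+\|g\|_{L^1})|B_R|^{-1}\one_{B_R}$. By Newton's theorem $P_1$ is constant in $B_2$, and $h_0+P_1-P_2$ vanishes outside $B_R$.
Furthermore
\[
0\leq P_1\leq C(1+|y|)^{-1},\quad |\nabla P_1|\leq C(1+|y|)^{-2},\quad 0\leq P_2\leq C/R,\quad |\nabla P_2|\leq C/R^2 .
\]

Put $\Theta=\hat u-P_2$, and define $\eps$ by $\ln\eps^2=\Theta(0)+P_1(0)$. Then $\eps\asymp\ell e^{u(x_j)/2}$, so that $\eps\leq b=Ca_0$.
Let $h,Z,U,Y,\varrho$ be given by Proposition \ref{profiles}. Take cut-offs $\chi\in C_c^\infty(B_3)$, equal to $1$ in $B_2$, and
$\zeta\in C_c^\infty(B_1)$, equal to $1$ in $B_{1/2}$. We define
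\[
W=\begin{cases}
U-\hat u&\text{if }|y|\leq2,\\[1mm]
h_0+P_1-P_2+\zeta(y/R)(h-h_0)+\chi\,\big(Y-\Theta+\Theta(0)\big)&\text{if }|y|\geq\frac32 .
\end{cases}
\]
The two expressions agree on their common domain, and $W$ is supported in $\overline B_R$. We compute the defect of $\hat u+W$ in three
regions.

In $B_2$ it is equal to $f_*>0$. The former defect has been entirely removed there.

For $2\leq|y|\leq3$, the quantities $\nabla\Theta$, $\Delta\Theta$, $Y$, $\nabla Y$, $\Delta Y$, $e^{\hat u+W}$ and
$\mu|\nabla(\hat u+W)|^q$ are all $O(a_0)$, with constants independent of $C_1$. Hence the defect is $g+O(a_0)$.

For $3\leq|y|\leq R$ we have $|W|+|y||\nabla W|\leq C/|y|$ and $|\nabla\hat u|\leq C/|y|$. With \eqref{quadrupole}, the defect is
\[
\hat f+g+\frac{\theta^3-\|g\|_{L^1}}{|B_R|}+O(R^{-5})+O\big(\beta^2|y|^{-1}+|\mu||y|^{-1-q}\big).
\]

So for $C_1$ large and $a_0$ small the defect is positive in the whole of $B_R$, and
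\begin{equation}\label{outer}
\D_\mu[\hat u+W]\leq\hat f+C\mathcal G\quad\text{for }\tfrac32\leq|y|\leq R,\qquad
\mathcal G=\frac{\beta^2}{|y|}+\frac{|\mu|}{|y|^{1+q}}+\frac{\theta^3}{R^3}+a_0\one_{B_4}.
\end{equation}
The definition of $W$ and Proposition \ref{profiles}(i), (ii) also give
\begin{equation}\label{Wlow}
W\geq\frac c{1+|y|}-\frac CR\quad\text{in }B_{2R}.
\end{equation}

\step{Step 4: The new triple.} We perform Step 3 for every $j$. Let $\omega'$ be $\omega$ with the points $x_j+\ell_jZ_j$ removed, and set
\[
u'=u_1+\sum_jW_j(y_j),\qquad r'=c_2\min\Big\{r,\ \inf_j\ell_j\varrho_j(y_j)\Big\},
\]
where $c_2=c_2(p,q)$ is small and independent of $\theta$. Then $r'$ is $1$-Lipschitz, $r'\leq r/2$, and $r'$ is positive exactly on $\omega'$.
Let $X$ be the set of the centres $x_j$. The balls $2B_j$ are disjoint and neighbouring ones have comparable radii. Therefore
\[
r'\asymp c_2\ell_j\varrho_j\quad\text{in }2B_j,\qquad
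r'\asymp c_2\min\{r,\dist(\cdot,X)\}\quad\text{outside }\bigcup_j\{|y_j|<\tfrac32\}.
\]
By \eqref{u1b}, Step 3 and Proposition \ref{profiles}(iii), we have $r'|\nabla u'|\leq1$ and $r'^2e^{u'}\leq1$ if $c_2$ is small.

We call {\it cores} the balls $\{|y_j|<\frac74\}$. In a core $F'\leq\ell_j^{-2}F_*$, hence $a'\leq Cc_2^2a_0$. Outside the cores, \eqref{u1} and
\eqref{outer} yield
\begin{equation}\label{Fnew}
F'\leq C\theta\sum_QA_Q\one_{8B_Q}+C\sum_j\ell_j^{-2}\mathcal G_j\one_{2B_j}.
\end{equation}
By \eqref{param}, $|y|^2\mathcal G\leq C\theta\beta+Ca_0/(1+|y|)$ for $1\leq|y|\leq2R$. Choosing $c_2$ and then $\theta$ small, we obtain in the
whole of $\omega'$
\[
a'\leq\frac a2+\frac{a_0}2\sum_j\frac{\one_{2B_j}}{1+|y_j|}\leq a_0 .
\]
On the other hand $1/R\leq C\theta^{-2}a$ in $2B_j$, so \eqref{u1b} and \eqref{Wlow} give
\[
u'\geq u-C_2\theta^{-2}a+c\sum_j\frac{\one_{2B_j}}{1+|y_j|}.
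\]
With $\kappa=2C_2\theta^{-2}$ and $a_0$ small, these two inequalities imply (iii), because every cube contains one of the balls
$\{|y_j|<1\}$. They also show that $u'\geq u-1$.

\step{Step 5: The cost.} We use the subadditivity of $t\mapsto t^\gamma$. If $B_j\subset Q$, then
\[
(\ell_j^2/\eps_j)^\gamma\asymp\big(M_je^{-u(x_j)/2}\big)^\gamma\leq Ce_Q .
\]
By scaling and Proposition \ref{profiles}(iii), the core of $B_j$ contributes at most $Ca_0^\gamma e_Q$ to $\E'$. The term of index $j$ in
\eqref{Fnew} contributes at most
\[
Ce_Q\int_{1\leq|y|\leq2R}\big(|y|^3\mathcal G\big)^\gamma\frac{dy}{|y|^3}
\leq Ce_Q\Big((\beta R)^{2\gamma}+(|\mu|R^{2-q})^\gamma+\theta^{3\gamma}+a_0^\gamma\Big)\leq C\theta^\gamma e_Q .
\]
The ball $9B_Q$ contains at most $Cn$ points of $X$. Hence the term of index $Q$ in \eqref{Fnew} contributes at most
\[
C\big(\theta A_Qe^{-u(x_Q)/2}\big)^\gamma\int_{8B_Q}\min\{s_Q,\dist(x,X)\}^{3\gamma-3}dx\leq Cn\theta^\gamma e_Q .
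\]
Summing and using \eqref{sums}, we arrive at
\[
\E'\leq Cn\theta^\gamma\E=Ck^42^{-k\gamma/2}\E\leq\tfrac12\E
\]
for $k$ large. This is where the logarithmic number of nodes in Lemma \ref{quad} is needed. The new triple is admissible and (i) holds.

\step{Step 6: Size of the perturbation.} By \eqref{wQ}, and since $A_Qs_Q^2\leq1$ and $p/2\geq3-p$,
\[
\int\big(|\nabla w_Q|^p+|e^uw_Q|^{p/2}\big)dx\leq C_*(A_Qs_Q^3)^{3-p},\qquad \int|\Delta w_Q|\,dx\leq C_*A_Qs_Q^3 .
\]
In the variables of Step 3, the function $W$ is Lipschitz and $\|\Delta W\|_{L^1}\leq C_*$. Since $\beta\leq C/R$,
\[
|\nabla W|\leq C_*(1+|y|)^{-2},\qquad |e^{\hat u+W}-e^{\hat u}|\leq C_*(1+|y|)^{-3}.
\]
In the original variables $W_j$ thus contributes at most $C_*\ell_j^{3-p}$ to the integral in (ii), and at most $C_*\ell_j$ to the $L^1$ norm of the
Laplacian. Being Lipschitz, it produces no Dirac mass at the removed points. All the $w_Q$ and $W_j$ have compact support in $\omega$, and their
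supports have bounded overlap. Therefore (ii) follows from \eqref{sums}.\qed

\section{Singular solutions in the case $1<q<2$}

\subsection{Proof of Theorem \ref{T3}}

\step{Step 1: The initial supersolution.} Let $D(x)=\dist(x,\R^3\setminus\omega)$. The map $w\mapsto\D_m[u_0+w]$ is of class $C^1$ from
$W^{2,4}\cap W^{1,4}_0(\Omega)$ into $L^4(\Omega)$. Its derivative at $0$ is a Fredholm operator of index zero, and it is injective by assumption.
For small $A>0$ the implicit function theorem provides $u_A\in C^1(\overline\Omega)$ such that
\[
\D_m[u_A]=AD^{3/\gamma}\quad\text{in }\Omega,\qquad u_A=u_0\quad\text{on }\partial\Omega,
\]
and $u_A\to u_0$ in $C^1(\overline\Omega)$ as $A\to0$. Take $r=\min\{r_1,D\}$, with $r_1$ small and independent of $A$. Then
$F\leq CAD^{3/\gamma}$. So $(\omega,u_A,r)$ is admissible, and its cost satisfies
\[
\E_0\leq CA^\gamma\int_\omega D^3r^{-3}dx\leq CA^\gamma,
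\]
where $C$ is independent of $A$.

\step{Step 2: Passage to the limit.} Iterating Proposition \ref{reduction}, we get admissible triples $(\omega_i,u^{(i)},r^{(i)})$, with
$u^{(0)}=u_A$ and costs $\E_i\leq2^{-i}\E_0$. Each set $\omega\setminus\omega_i$ is countable. We extend $u^{(i)}$ by $u_A$ outside $\omega$, and
its defect $f^{(i)}$ by zero. By (ii), $\D_m[u^{(i)}]=f^{(i)}$ in the sense of distributions in $\Omega$, and $f^{(i)}\to0$ in $L^1(\Omega)$. Also by
(ii), $u^{(i)}-u_A$ converges in $W^{1,p}_0(\omega)$ and $e^{u^{(i)}}$ converges in $L^{p/2}(\Omega)$. The limit $u$ of the $u^{(i)}$ is therefore a weak
solution, and
\[
\int_\Omega\big(|\nabla(u-u_A)|^p+|e^u-e^{u_A}|^{p/2}\big)dx\leq CA^\gamma .
\]
For $A$ small this gives the required closeness to $u_0$.

\step{Step 3: The singular set.} Outside $\overline\omega$ the function $u=u_A$ is bounded. Let $a^{(i)}$ be the function attached by \eqref{cost} to the
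$i$-th triple. By (iii) the sequence $u^{(i)}-\kappa a^{(i)}$ is nondecreasing, so $u\geq u^{(i)}-\kappa a^{(i)}$ almost everywhere in $\omega$, for every $i$.

Let $O\subset\omega$ be open and nonempty. Since $r^{(i)}\leq2^{-i}r_1$, property (iii) shows that $O$ contains a ball on which this sequence increases by at
least $c$ at some step. We repeat the argument inside that ball, at a later step. After $J$ repetitions we find a ball in $O$ where
\[
u\geq\inf u_A-1+cJ\quad\text{almost everywhere}.
\]
Hence $u$ is essentially unbounded in $O$, and $\Sigma(u)=\overline\omega\cap\Omega$.\qed

\subsection{Proof of Theorem \ref{T1}}

Choose a ball $B\subset\R^3$ such that $\Omega\subset B\times\R^{N-3}$. By the implicit function theorem, for small $\lambda>0$ the problem
\[
-\Delta w+m|\nabla w|^q=\lambda e^w\quad\text{in }B,\qquad w=0\quad\text{on }\partial B,
\]
has a small classical solution, at which the linearised operator is invertible. Thus $u_0=w+\ln\lambda$ is a nondegenerate solution of \eqref{CHJ} in $B$.
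Theorem \ref{T3} with $\omega=B$ provides a weak solution which is singular at every point of $B$. Considered as a function of $N$ variables, it has all the
required properties in $\Omega$.\qed

\medskip\noindent{\it Open problems.} The solution of Theorem \ref{T1} depends on $p$. We do not know whether an everywhere singular solution can satisfy
$\nabla u\in L^{3,\infty}$. When $N\geq4$ and $m\neq0$ we have not proved that the exponent $3$ is optimal; this would require an extension of \cite{FWWW} to
equations with a gradient term. The case $q=2$, $m\neq0$ is not covered by our results.

\begin{thebibliography}{99}
\small
\bibitem{BH} M. Bebendorf, W. Hackbusch, Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with
$L^\infty$-coefficients, {\it Numer. Math.} 95 (2003), 1--28.
\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'{\i}a-Huidobro, L. V\'eron, Local and global properties of solutions of an elliptic equation involving
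exponential and gradient reaction, arXiv:2606.06206.
\bibitem{BV1} M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations,
{\it Invent. Math.} 106 (1991), 489--539.
\bibitem{BV2} M.-F. Bidaut-V\'eron, L. V\'eron, Singularities and asymptotics of solutions of the Chandrasekhar-Hamilton-Jacobi equation, arXiv:2506.01136.
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions,
{\it Comm. Partial Differential Equations} 16 (1991), 1223--1253.
\bibitem{CL} C.-C. Chen, C.-S. Lin, Existence of positive weak solutions with a prescribed singular set of semilinear elliptic equations,
{\it J. Geom. Anal.} 9 (1999), 221--246.
\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation,
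{\it Comm. Math. Phys.} 165 (1994), 207--209.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems,
{\it Arch. Rational Mech. Anal.} 58 (1975), 207--218.
\bibitem{DL} F. Da Lio, Partial regularity for stationary solutions to Liouville-type equation in dimension 3,
{\it Comm. Partial Differential Equations} 33 (2008), 1890--1910.
\bibitem{DP} A. Dall'Aglio, A. Porretta, Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian,
{\it Trans. Amer. Math. Soc.} 367 (2015), 3017--3039.
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, {\it Invent. Math.} 193 (2013), 377--407.
\bibitem{FF} A. Figalli, F. Franceschini, Stable semilinear elliptic equations: $\eps$-regularity \`a la Brezis and dimensional bounds for the singular set,
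arXiv:2606.21546.
\bibitem{FWWW} H. Fu, K. Wang, W. Wang, K. Wu, Small-energy regularity for stationary weak solutions of the Liouville equation, arXiv:2609.26026.
\bibitem{Is} P. Isett, A proof of Onsager's conjecture, {\it Ann. of Math.} 188 (2018), 871--963.
\bibitem{Pa} F. Pacard, Existence and convergence of positive weak solutions of $-\Delta u=u^{n/(n-2)}$ in bounded domains of $\R^n$, $n\geq3$,
{\it Calc. Var. Partial Differential Equations} 1 (1993), 243--265.
\bibitem{Re} Y. R\'eba\"{\i}, Solutions of semilinear elliptic equations with one isolated singularity,
{\it Differential Integral Equations} 12 (1999), 563--581.
\bibitem{Ri} T. Rivi\`ere, Everywhere discontinuous harmonic maps into spheres, {\it Acta Math.} 175 (1995), 197--226.
\bibitem{W} K. Wang, Partial regularity of stable solutions to the Emden equation,
{\it Calc. Var. Partial Differential Equations} 44 (2012), 601--610.
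\end{thebibliography}

\end{document}
```

*Typographical note: in Case 1 of the proof of Proposition 3.2, the sentence containing `\e1` should read simply "Then $e^U\le\varepsilon_1$."*
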